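# Nonlinear multiple D0-brane actions with worldline supersymmetry in 3D and 4D supergravity backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear three-dimensional multiple D0-brane (mD0) action of Bandos and Sarraga is extended from flat superspace to an arbitrary off-shell background of type II minimal $D=3$, $\mathcal N=2$ supergravity. The new action is given in closed form and keeps the arbitrary function $\mathcal M(\mathcal H)$. Its local worldline supersymmetry holds to all orders in the matrix fields, the fermions and the curvature. We also construct an mD0 action with four local worldline supersymmetries in an arbitrary solution of pure $D=4$, $\mathcal N=2$ supergravity. In both cases the relative motion may be any supersymmetric mechanics with the appropriate rotation symmetry.

## 1 Introduction

At low energy, $N$ nearly coincident D$p$-branes are described by $U(N)$ supersymmetric Yang–Mills (SYM) theory [1]. A complete action should also share two properties of a single brane: it should couple to supergravity, and it should have a local fermionic $\kappa$-symmetry. These have been hard to obtain together. The Myers action [2] couples to background fields but is bosonic. The $\kappa$-symmetric non-Abelian actions of [3] have a flat target. In the boundary fermion approach [4], matrices appear only after a further quantization.

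For $p=0$, Bandos coupled a matrix model to the worldline supergravity induced by the center of energy motion [5,6]. Bandos and Sarraga then found a nonlinear family of such actions in $D=3$, labelled by a function $\mathcal M(\mathcal H)$ of the matrix Hamiltonian [7]. They later lifted it to $D=10$ [8] and quantized its simplest 3D member [9]. All these actions are written in flat superspace, and [7,8] list the curved case as open.

In curved superspace, the closest earlier results are matrix equations of motion obtained by superembedding [10], and the action of [11] for non-Abelian waves in $\mathcal N=1$ AdS$_3$ superspace. The latter has one worldline supersymmetry and one fixed background. A single 0-brane in general $D=4$, $\mathcal N=2$ supergravity was treated in [12].

In this paper we obtain two results.

1. In $D=3$, the whole family of [7] extends to every off-shell type II background. The action is (3.9). It is of first order and reduces exactly to that of [7] in flat superspace.
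2. In $D=4$, an mD0 action with four worldline supersymmetries exists in every solution of pure $\mathcal N=2$ supergravity. The action is (5.9).

To our knowledge these are the first matrix actions for multiple branes with exact $\kappa$-symmetry in generic supergravity backgrounds. The first proof uses integrability along super light rays, an idea due to Witten [13]. The second follows the superembedding view of $\kappa$-symmetry as worldline supersymmetry [14].

Section 2 describes the relative motion. Sections 3 and 4 give the 3D action and prove its invariance, and Sections 5 and 6 do the same in 4D.

In Sections 2–4, $[f,g\}$ denotes $i$ times the graded Poisson bracket. Thus $p\,dx+i\bar\psi\,d\psi$ gives $[x,p]=i$ and $\{\psi,\bar\psi\}=1$. A bar is complex conjugation and reverses order, so that $\overline{[f,g\}}=[\bar g,\bar f\}$. We set the constant $\mu$ of [7] to one.

## 2 Relative motion of the mD0 constituents as $\mathcal N=2$ mechanics

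### 2.1 Required properties

By an *$\mathcal N=2$ mechanics* we mean a phase space with symplectic potential $\vartheta$, Gauss constraints $G_a$ and three gauge-invariant functions. These are a complex odd supercharge $\nu$, a real Hamiltonian $h$ and a real spin $J$, obeying

$$\{\nu,\nu\}\simeq0,\qquad \{\nu,\bar\nu\}\simeq2h,\qquad [J,\nu]=-\tfrac12\nu. \tag{2.1}$$

Here $\simeq$ means equality up to terms proportional to the $G_a$.

### 2.2 The matrix model with an arbitrary function $\mathcal M(\mathcal H)$

The fields of [7] are traceless $N\times N$ matrices: bosonic $\mathbb Z,\mathbb P$ and fermionic $\Psi$. Define

$$\begin{aligned}
\vartheta_0&=\mathrm{tr}\big(\bar{\mathbb P}d\mathbb Z+\mathbb Pd\bar{\mathbb Z}+\tfrac i8(\Psi d\bar\Psi-d\Psi\,\bar\Psi)\big),&
\mathbb G&=[\mathbb Z,\bar{\mathbb P}]+[\bar{\mathbb Z},\mathbb P]-\tfrac i4\{\Psi,\bar\Psi\},\\
\nu_0&=\mathrm{tr}\big(\bar\Psi\bar{\mathbb P}+\Psi[\mathbb Z,\bar{\mathbb Z}]\big),&
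J&=\mathrm{tr}\big(i\bar{\mathbb P}\mathbb Z-i\mathbb P\bar{\mathbb Z}-\tfrac18\Psi\bar\Psi\big),\\
\mathcal H&=\mathrm{tr}\big(\mathbb P\bar{\mathbb P}+[\mathbb Z,\bar{\mathbb Z}]^2-\tfrac i2\mathbb Z\Psi\Psi+\tfrac i2\bar{\mathbb Z}\bar\Psi\bar\Psi\big),&
\mathcal K&=\mathrm{tr}\big(\bar{\mathbb P}\mathbb Z+\mathbb P\bar{\mathbb Z}\big),
\end{aligned}\tag{2.2}$$

where the brackets are matrix (anti)commutators. The graded brackets defined by $\vartheta_0$ give

$$\{\nu_0,\nu_0\}=-8\,\mathrm{tr}\,\bar{\mathbb Z}\mathbb G,\qquad\{\nu_0,\bar\nu_0\}=4\mathcal H,\qquad[J,\nu_0]=-\tfrac12\nu_0.$$

The Jacobi identity then gives $[\mathcal H,\nu_0]\simeq0$.

For a positive function $\mathcal M(\mathcal H)$, put $\ell=\ln\mathcal M$ and

$$\vartheta=\vartheta_0-\mathcal K\,d\ell,\qquad \nu=\nu_0/\sqrt{\mathcal M},\qquad h=2\mathcal H/\mathcal M. \tag{2.3}$$

The symplectic form changes by a term of rank two. Its inverse is

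$$[f,g\}_\vartheta=[f,g\}+\frac{[f,\mathcal K][\ell,g]-[f,\ell][\mathcal K,g]}{i-[\ell,\mathcal K]} .\tag{2.4}$$

The denominator is $i$ times the one appearing in the transformations of [7]. As there, we work where it is invertible.

Both $J$ and $\mathbb G$ commute with $\mathcal K$ and $\ell$, so their flows are unchanged. Also $[\ell,\nu]\simeq0$, so the correction in (2.4) does not affect the supercharge algebra modulo $\mathbb G$. Hence (2.3) is an $\mathcal N=2$ mechanics for every $\mathcal M$. From now on we use only (2.1).

## 3 Nonlinear mD0 action in curved $D=3$, $\mathcal N=2$ superspace

### 3.1 Type II supergravity in the spinor moving frame

Consider $\mathcal N=2$ conformal supergravity with an Abelian vector multiplet whose scalar field strength is nowhere zero. Its gauge field $A$ plays the role of the Ramond–Ramond 1-form.

A super-Weyl transformation makes this field strength constant. Since it is covariantly linear, the chiral torsion superfield then vanishes. This is type II minimal supergravity. Including the central charge $z$, eqs. (2.7) of [15] become

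$$\begin{aligned}\{\nabla_\alpha,\nabla_\beta\}&=0,\\
\{\nabla_\alpha,\bar\nabla_\beta\}&=-2i\nabla_{\alpha\beta}-2\mathcal C_{\alpha\beta}\mathcal J+4i\mathcal SM_{\alpha\beta}
+\varepsilon_{\alpha\beta}\big({\rm const}\cdot z-4i\mathcal S\mathcal J-2\mathcal C^{\gamma\delta}M_{\gamma\delta}\big).\end{aligned}\tag{3.1}$$

Here $M$ and $\mathcal J$ generate Lorentz and R-symmetry, and $\mathcal S$, $\mathcal C_{\alpha\beta}$ are torsion superfields. No field equations are imposed. We take the whole part symmetric in $\alpha\beta$ as the vector derivative, which is a covariant shift of the connections.

The coordinate functions and spinor frame variables describe a curve in the principal bundle $\mathcal P$ over superspace, with group $SL(2,\mathbb R)\times U(1)_R\times U(1)_z$. The covariant derivatives and group generators form a basis of vector fields on $\mathcal P$. Each defines a function on $T^*\mathcal P$ linear in the momenta, and the brackets of these functions reproduce (3.1).

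We use a basis adapted to the $SO(2)$ rotations of the frame, and write the canonical 1-form as

$$\Theta=E^0p+Az+\Omega j+Vr+\big(E\pi+fk+i\eta q+i\beta b+{\rm c.c.}\big).\tag{3.2}$$

The functions $p$ and $\pi$ are the timelike and the complex transverse momentum, and $q,b$ are the two components of $\nabla_\alpha$. The rotation, complex boost and R-charge are $j$, $k$ and $r$. After constant rescalings, (3.1) reads

$$\begin{gathered}\{q,q\}=\{q,b\}=\{b,b\}=0,\\
\{q,\bar q\}=-2(p-\Sigma),\qquad\{b,\bar b\}=-2(p+\Sigma),\qquad\{b,\bar q\}=-2\pi,\\
\Sigma=z+s\,r+c_0\,j+\bar c\,k+c\,\bar k .\end{gathered}\tag{3.3}$$

The function $s$ is proportional to $\mathcal S$, and $(c_0,c,\bar c)$ are proportional to the frame components of $\mathcal C_{\alpha\beta}$. The charge $z$ is central and $\Sigma$ is invariant under the structure group, which acts by

$$\begin{gathered}[k,q]=b,\qquad[k,\bar b]=\bar q,\qquad[k,b]=[k,\bar q]=0,\qquad[k,\bar k]=2j,\\
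[j,q]=\tfrac12q,\qquad[j,b]=-\tfrac12b,\qquad[r,q]=q,\qquad[r,b]=b.\end{gathered}\tag{3.4}$$

For a function $u$ on $\mathcal P$ we write $D_qu=[q,u\}$, and similarly for $b,\bar q,\bar b$.

### 3.2 The action

Let $m>0$, $w=2s+c_0$ and $\Sigma_0=m+wJ$. We need the following combinations of background and matrix fields:

$$\Lambda=-c\,\nu-JD_bw,\qquad \Gamma=\tfrac12w\,\nu-JD_qw, \tag{3.5}$$

$$F=4sp-2c_0\Sigma_0+J(D_{\bar b}D_b-D_qD_{\bar q})w+\big[(D_{\bar b}c-\tfrac12D_{\bar q}w)\nu+{\rm c.c.}\big],\tag{3.6}$$

$$T=p+\Sigma_0,\qquad S=2J+\frac{\bar\nu\nu}{2T},\qquad U=2p+\frac{\bar\nu\Gamma}{T},\qquad
\mathfrak D=U\bar U-S\Big(F+\frac{2\bar\Gamma\Gamma}{T}\Big).\tag{3.7}$$

They define the mass function

$$\mathfrak M=p_0+\frac{2S\,\bar\Lambda\Lambda}{\mathfrak D}\bigg|_{p=p_0},\qquad p_0=m+h+wJ. \tag{3.8}$$

The mD0 action is

$$\boxed{\;S^{3D}=\int\Big(\mathfrak M\,E^0+mA+J(\Omega+2V)+i(\eta\nu+\bar\eta\bar\nu)+\vartheta+\mathbb A^aG_a\Big)\;}\tag{3.9}$$

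where $\mathbb A$ is the worldline gauge field.

The action is defined where $T$ and $\mathfrak D$ are invertible. At vanishing matrix fields $T=2m$ and $\mathfrak D=4m^2$, so it is regular at the coincident configuration in every background. It fails only when spin times background field strength becomes comparable to the mass scale. A restriction of this kind is familiar for bosonic spinning particles [16].

The action is built from covariant objects. It is therefore invariant under superdiffeomorphisms, and in particular under every superisometry of the background. In Section 4 we prove the following.

**Statement 1.** *For every background (3.1) and every $\mathcal N=2$ mechanics, (3.9) has a local worldline supersymmetry with one complex parameter.*

### 3.3 Flat superspace limit

In flat superspace $s=c_0=c=V=0$, so $\mathfrak M=m+h$. In the notation of [7],

$$\eta=\tfrac1{\sqrt2}(\mathcal E^1-i\mathcal E^2),\qquad\Omega=f^{qq},\qquad A=d\theta^\gamma\bar\theta_\gamma-\theta^\gamma d\bar\theta_\gamma+\text{exact}.$$

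The terms $J\Omega+\mathbb A^aG_a$ covariantize the derivatives in $\vartheta_0$. Substituting (2.3) in (3.9) then gives, term by term, the action of Section 4.3 of [7] with arbitrary $\mathcal M(\mathcal H)$.

## 4 Worldline supersymmetry of the $D=3$ action

### 4.1 Constraints and their involutive half

Consider the product of $T^*\mathcal P$ with the phase space of the relative motion. The Lagrangian in (3.9) is the restriction of $\Theta+\vartheta+\mathbb A^aG_a$ to the surface where the following functions and their conjugates vanish:

$$\phi=(k,\pi,b),\qquad\Phi=q-\nu,\qquad j-J,\qquad r-2J,\qquad z-m,\qquad p-\mathfrak M.\tag{4.1}$$

We work near this surface. Let $I$ be the ideal generated by (4.1), their conjugates and the $G_a$. Let $I_0$ be the ideal obtained by omitting $p-\mathfrak M$, and write $\approx$ for equality modulo $I_0$.

Since $\{b,b\}=\{\bar q,\bar q\}=0$, the Jacobi identity gives $[\pi,b]=[\pi,\bar q]=0$. Since $k$ commutes with $b$ and $\bar q$, it also commutes with $\pi$. The only nonzero brackets within the set $(k,\pi,b,\bar\Phi)$ are therefore

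$$\{b,\bar\Phi\}=-2\pi,\qquad\{\bar\Phi,\bar\Phi\}=\{\bar\nu,\bar\nu\}\simeq0.\tag{4.2}$$

Thus $(\phi,\bar\Phi)$ is in involution in every background, and so is the conjugate set $(\bar\phi,\Phi)$. This is the integrability along complex super light rays mentioned in the Introduction.

The brackets between the two sets follow from (3.3) and (3.4), as shown in Appendix A:

$$\begin{gathered}[k,\bar\pi]=2p,\qquad[\pi,\bar\pi]\approx F,\qquad[\pi,\bar b]\approx2\bar\Gamma,\\
[\pi,\Phi]\approx2\Lambda,\qquad[k,\Phi]=b,\qquad\{b,\Phi\}=0.\end{gathered}\tag{4.3}$$

### 4.2 The generator of worldline supersymmetry

In curved superspace $\Phi$ fails to preserve the constraint $\pi$. We correct it within the involutive set:

$$\hat\Phi=\Phi-\bar k\,x_1-\bar\pi\,x_2-\bar b\,x_3 .\tag{4.4}$$

The conditions $[\phi,\hat\Phi\}\approx0$ are

$$\begin{pmatrix}2J&2p&\bar\nu\\2p&F&2\bar\Gamma\\\nu&2\Gamma&-2T\end{pmatrix}
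\begin{pmatrix}x_1\\x_2\\x_3\end{pmatrix}=\begin{pmatrix}0\\2\Lambda\\0\end{pmatrix}.\tag{4.5}$$

Eliminating $x_3$ with the last row leaves

$$Sx_1+Ux_2=0,\qquad \bar Ux_1+(F+2\bar\Gamma\Gamma/T)\,x_2=2\Lambda.$$

Hence

$$x_1=\frac{2U\Lambda}{\mathfrak D},\qquad x_2=-\frac{2S\Lambda}{\mathfrak D},\qquad x_3=\frac{\nu x_1+2\Gamma x_2}{2T}.\tag{4.6}$$

We claim that

$$[\hat\Phi,I\}\subset I.\tag{4.7}$$

The proof has three steps.

*(i) Generators of $I_0$ other than $\bar\Phi$.* Their brackets with $\hat\Phi$ lie in $I_0$. For $\phi$ this is (4.5). For $\bar\phi$ and $\Phi$ it follows from involution, because $\hat\Phi$ is a combination of members of $(\bar\phi,\Phi)$. For the same reason

$$\{\hat\Phi,\hat\Phi\}\in I_0.\tag{4.8}$$

Finally, $\hat\Phi$ commutes with $z$ and $G_a$, and has charges $\frac12$ and $1$ under $j-J$ and $r-2J$.

*(ii) The bracket with $\bar\Phi$.* We have $[\bar q,\bar k]=\bar b\approx0$, $[\bar q,\bar\pi]\approx2\bar\Lambda$ and $\{\bar q,\bar b\}=0$. Therefore

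$$\{\bar\Phi,\hat\Phi\}\approx-2(p-\Sigma_0-h)-2\bar\Lambda x_2=-2\big(p-p_0-\bar\Lambda\Lambda\,u(p)\big),\qquad u=\frac{2S}{\mathfrak D}.\tag{4.9}$$

Write $u(p)=u(p_0)+(p-p_0)u_1$. Since $\Lambda$ is odd, $(\bar\Lambda\Lambda)^2=0$, and so

$$p-p_0-\bar\Lambda\Lambda\,u(p)=(1-\bar\Lambda\Lambda\,u_1)(p-\mathfrak M).\tag{4.10}$$

The first factor is invertible. This is the origin of (3.8). Together with (i), it gives $[\hat\Phi,I_0\}\subset I$. By conjugation, $[\bar{\hat\Phi},I_0\}\subset I$.

*(iii) The mass constraint.* Put $\Xi=\{\hat\Phi,\bar{\hat\Phi}\}$. The difference $\bar{\hat\Phi}-\bar\Phi$ is a combination of the $\phi$, so $\Xi\approx\{\hat\Phi,\bar\Phi\}$ by (i). By (4.9) and (4.10), $I$ is generated by $I_0$ and $\Xi$. The Jacobi identity, (4.8) and step (ii) give

$$[\hat\Phi,\Xi]=\tfrac12\big[\{\hat\Phi,\hat\Phi\},\bar{\hat\Phi}\big]\in I.$$

This proves (4.7).

### 4.3 Transformations of the center of energy variables, matrix fields and gauge field

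Take the Hamiltonian flow of $i\epsilon(\tau)\hat\Phi+{\rm c.c.}$ and evaluate it on the surface (4.1). Let $i_\delta$ denote contraction of a form with the variation. The center of energy variables transform by

$$i_\delta\eta=\epsilon,\qquad i_\delta\bar f=-i\epsilon x_1,\qquad i_\delta\bar E=-i\epsilon x_2,\qquad i_\delta\bar\beta=-\epsilon x_3,\tag{4.11}$$

together with the conjugate relations. All other contractions vanish. A function $\mathcal O$ of the matrix fields transforms by

$$\delta\mathcal O=[\epsilon\nu+\bar\epsilon\bar\nu,\mathcal O].\tag{4.12}$$

To check invariance, write $\Theta=E^Ap_A$, absorbing factors of $i$ in $E^A$. Write the constraints (4.1) and their conjugates as $C_A=p_A-\mathfrak p_A$, where $\mathfrak p_A$ is independent of the momenta on $T^*\mathcal P$. The Lagrangian is then $\mathcal L=E^A\mathfrak p_A+\vartheta+\mathbb A^aG_a$.

The flow changes $\Theta+\vartheta$ by an exact form plus $i\,d\epsilon\,\hat\Phi+{\rm c.c.}$, and the latter vanishes at $C_A=0$. Moreover $\delta G_a=0$ and $\delta\mathfrak p_A=\delta p_A-\delta C_A$. Hence

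$$\delta\mathcal L=\text{exact}-E^A\delta C_A+\delta\mathbb A^aG_a .$$

By (4.7), on the surface $C_A=0$ we have $\delta C_A=g_A^{\,a}G_a$ with regular coefficients. The choice

$$\delta\mathbb A^a=E^Ag_A^{\,a}\tag{4.13}$$

makes $\delta\mathcal L$ exact. This proves Statement 1.

In flat superspace $x_1=x_2=x_3=0$, and (4.11) is the $\kappa$-symmetry of a single D0-brane.

## 5 mD0 action in $D=4$, $\mathcal N=2$ supergravity

### 5.1 The background in quaternionic notation

In Sections 5 and 6, complex conjugation $*$ does not reverse order. The product of two real odd quantities is then real, which removes factors of $i$.

We use complexified quaternions. A bar now denotes quaternionic conjugation, which is complex linear, and $x^\dagger=\bar x^*$. A quaternion is *real* if $x^*=x$ and *traceless* if $\bar x=-x$. For odd $x,y$,

$$\overline{xy}=-\bar y\bar x,\qquad2\langle x,y\rangle:=x\bar y-y\bar x=\bar xy-\bar yx,\qquad\langle\lambda x,\lambda y\rangle=\lambda\bar\lambda\,\langle x,y\rangle,\tag{5.1}$$

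where $\langle x,y\rangle$ is a scalar. A pair of Weyl spinors is one odd quaternion $\xi$, and a vector is $\Pi=\Pi^\dagger$. The Lorentz group acts by $\xi\to g\xi$ and $\Pi\to g\Pi g^\dagger$, with $g\bar g=1$.

On the equations of pure ungauged $\mathcal N=2$ supergravity, all dimension-one torsions vanish except the super-Weyl tensor $W$. See [17], eqs. (2.13), (2.16) and (2.18), at zero cosmological constant.

Let $\mathsf a(\xi)$ and its conjugate $\mathsf b(\xi^*)$ be the spinor derivatives contracted with odd parameters. We regard them as even vector fields on the frame bundle. With the graviphoton charge $z$ included, and after constant rescalings,

$$\begin{gathered}[\mathsf a(\xi),\mathsf a(\xi')]=2\langle\xi,\xi'\rangle\Sigma^*,\qquad[\mathsf b(\xi),\mathsf b(\xi')]=2\langle\xi,\xi'\rangle\Sigma,\\
[\mathsf a(\xi),\mathsf b(\xi')]=P(\xi\bar\xi'),\qquad\Sigma=z+M(W).\end{gathered}\tag{5.2}$$

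Here $P$ is the vector derivative and $W$ is traceless. The chiral Lorentz generator obeys $[M(\Omega),\mathsf a(\xi)]=\mathsf a(\Omega\xi)$ and commutes with $\mathsf b$.

Write $\nabla_\xi W=\mathsf a(\xi)W$. The Jacobi identities give (Appendix A)

$$\mathsf b(\xi)W=0,\qquad[P(\Pi),\mathsf b(\xi)]=M(\nabla_{\Pi\xi}W)-\mathsf a(W\Pi\xi).\tag{5.3}$$

Let $\Pi,\xi,\Omega,A$ be the pull-backs to the worldline of the forms dual to $P,\mathsf a,M,z$.

### 5.2 Spinor frame, induced supergravity and the action

Introduce a real worldline field $t$ and put

$$\rho=1+t^2,\qquad\gamma=i-t,\qquad\text{so that}\qquad\gamma^2=-\rho-2t\gamma.\tag{5.4}$$

The field $t$ plays the role of the auxiliary field in the off-shell $\mathcal N=4$ description of the 4D superparticle [18].

For a timelike worldline, define a real 1-form $e$ and a spinor frame $\lambda$ by

$$\Pi=e\,\lambda\lambda^\dagger,\qquad\Delta:=\lambda\bar\lambda=\frac1{1-it}.\tag{5.5}$$

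Then $e=\sqrt\rho\,ds$, where $ds^2=\Pi\bar\Pi$. The frame is fixed up to right multiplication by real unit quaternions. This is the $SU(2)$ gauge symmetry of the frame.

Every complex quaternion can be written uniquely as $x+\gamma y$ with $x,y$ real. We use this to define real $\psi,\chi,X,Y$:

$$\xi=\lambda(\psi+\gamma e\chi),\qquad\lambda^{-1}(d+\hat\Omega)\lambda=X+\gamma Y,\qquad\hat\Omega:=\Omega-e\Delta^*W.\tag{5.6}$$

The scalar part of $X+\gamma Y$ is $d\Delta/2\Delta=\gamma\,dt/2\rho$. So $X$ is traceless, and the scalar part of $Y$ is $Y_0=dt/2\rho$. The induced $SU(2)$ connection is

$$\omega=X+\rho\,e\,\chi\bar\chi.\tag{5.7}$$

By an *$\mathcal N=4$ mechanics* we mean a phase space with potential $\vartheta$, Gauss constraints $G_a$ and gauge-invariant functions $h$, $\nu(\epsilon)$, $J(\omega)$. The last two are linear in a real odd quaternion and in a real traceless quaternion, respectively. Their Poisson brackets are

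$$\{\nu(\epsilon),\nu(\epsilon')\}\simeq2\langle\epsilon,\epsilon'\rangle h,\qquad\{J(\omega),\nu(\epsilon)\}=\nu(\omega\epsilon),\qquad\{J(\omega),J(\omega')\}=J([\omega,\omega']).\tag{5.8}$$

The Jacobi identity then gives $\{h,\nu\}\simeq0$.

The mD0 example is the reduction of $D=4$, $\mathcal N=1$ $SU(N)$ SYM to one dimension [19]. It has three bosonic matrices $\mathbb X^I$, and its supercharges are doublets of the rotation group. The argument of Section 2.2, with $\mathcal K=\mathrm{tr}\,\mathbb P^I\mathbb X^I$, again supplies an arbitrary function $\mathcal M(\mathcal H)$. Quiver mechanics [20] gives further examples.

The action is

$$\boxed{\;S^{4D}=\int\Big(m\Big(\frac e\rho-\frac A2\Big)+e\,h+\nu(\psi)+J(\omega)+\vartheta+\mathbb A^aG_a\Big)\;}\tag{5.9}$$

The field $t$ enters without derivatives. When the matrix fields vanish, $t=0$ solves its equation, and (5.9) becomes the single 0-brane action $m\int(ds-A/2)$.

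**Statement 2.** *For every background (5.2) and every $\mathcal N=4$ mechanics, (5.9) has four real local worldline supersymmetries.*

## 6 Worldline supersymmetry of the $D=4$ action

### 6.1 Transformations of the center of energy variables

Let $\epsilon(\tau)$ be a real odd quaternion. Set $\zeta=\lambda\epsilon$ and $n=\chi\bar\epsilon$. Then $\bar n=-\epsilon\bar\chi$, and the scalar part of $n$ is $n_0=\langle\chi,\epsilon\rangle$. We move the worldline along $\mathsf a(\zeta)+\mathsf b(\zeta^*)$ and put

$$\delta\lambda=\gamma\lambda n,\qquad\delta t=2\rho\,n_0,\qquad\delta e=2\langle\psi,\epsilon\rangle.\tag{6.1}$$

For any basis of vector fields, the components $v$ of the velocity and $u$ of the variation obey $\delta v=du+c(v,u)$, where $c$ denotes the structure functions. Equations (5.2) and (5.3) therefore give

$$\begin{aligned}\delta\Pi&=\xi\zeta^\dagger-\zeta\xi^\dagger,&\delta\xi&=d\zeta+\Omega\zeta-W\Pi\zeta^*,&\delta A&=4\,\mathrm{Re}\langle\xi,\zeta\rangle,\\
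\delta\Omega&=2\langle\xi,\zeta\rangle^*W+\nabla_{\Pi\zeta^*}W,&\delta W&=\nabla_\zeta W.\end{aligned}\tag{6.2}$$

These rules are compatible with (5.5). Both $\delta\Pi$ and $\delta(e\lambda\lambda^\dagger)$ equal

$$\lambda\big(2\langle\psi,\epsilon\rangle+\gamma en+\gamma^*e\bar n\big)\lambda^\dagger.$$

Also $\delta\Delta=2\gamma n_0\Delta$ gives $\delta\Delta^{-1}=-2i\rho n_0=-i\,\delta t$.

Two identities follow from (5.5), (5.6) and (6.1):

$$\delta(e\Delta)=2\Delta\langle\psi+\gamma e\chi,\epsilon\rangle=2\langle\xi,\zeta\rangle,\qquad\Pi\zeta^*=e\Delta^*\zeta.\tag{6.3}$$

Since $e/\rho=\mathrm{Re}(e\Delta)$, the first identity shows that $e/\rho-A/2$ is invariant. Inserting both identities in (6.2) gives

$$\delta\hat\Omega=0,\qquad\delta\xi=d\zeta+\hat\Omega\zeta.\tag{6.4}$$

All dependence on the curvature has now been absorbed in the invariant connection $\hat\Omega$.

### 6.2 Transformations of the induced supergravity

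We show that

$$\delta e=2\langle\psi,\epsilon\rangle,\qquad\delta\psi=d\epsilon+\omega\epsilon,\qquad\delta\omega=0.\tag{6.5}$$

The first relation is part of (6.1).

By (5.6) and (6.4),

$$d\epsilon+(X+\gamma Y)\epsilon=\delta\psi+\gamma\,\delta(e\chi)-\delta t\,e\chi+\gamma n(\psi+\gamma e\chi).$$

Using (5.4), we separate the coefficients of $1$ and $\gamma$:

$$\delta\psi=d\epsilon+X\epsilon+\rho e\,(2n_0+n)\chi,\qquad\delta(e\chi)=Y\epsilon-n\psi+2te\,n\chi.\tag{6.6}$$

By (5.1), $(2n_0+n)\chi=\chi(2n_0+\bar\epsilon\chi)=\chi\bar\chi\epsilon$. This gives the second relation in (6.5).

Next, $\delta\hat\Omega=0$ implies $\delta(X+\gamma Y)=d(\gamma n)+[X+\gamma Y,\gamma n]$. The coefficient of $1$ in this equation is

$$\delta X-\delta t\,Y=-dt\,n-\rho[Y,n].$$

Substituting $\delta t=2\rho n_0$ and $dt=2\rho Y_0$, we find

$$\delta X=\rho\,(Y\bar n-n\bar Y).\tag{6.7}$$

To vary the second term of $\omega$, write it as $\rho\,(e\chi)\overline{(e\chi)}/e$. Using (6.6) and $\delta\rho=4t\rho n_0$,

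$$\begin{aligned}\delta(\rho e\chi\bar\chi)={}&\rho\,(n\bar Y-Y\bar n)+\rho\,\chi\big(\bar\psi\epsilon-\bar\epsilon\psi-2\langle\psi,\epsilon\rangle\big)\bar\chi\\
&+2t\rho e\,\chi\big(2n_0+\bar\epsilon\chi-\bar\chi\epsilon\big)\bar\chi .\end{aligned}$$

The last two terms vanish by (5.1), and the first cancels (6.7). Hence $\delta\omega=0$.

### 6.3 Transformations of the matrix fields and the gauge field

Put $\delta\mathcal O=\{\nu(\epsilon),\mathcal O\}$. Then $\delta\vartheta=-\nu(d\epsilon)+\text{exact}$. By (5.8) and (6.5),

$$\delta\big(eh+\nu(\psi)+J(\omega)\big)\simeq2\langle\psi,\epsilon\rangle h+\nu(d\epsilon+\omega\epsilon)+2\langle\epsilon,\psi\rangle h-\nu(\omega\epsilon)=\nu(d\epsilon).$$

The sum is exact up to terms proportional to $G_a$, which are cancelled by $\delta\mathbb A^a$ as in (4.13). The first term of (5.9) is invariant by (6.3). This proves Statement 2.

## 7 Conclusion

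The doubly supersymmetric mD0 actions of [7] exist in every off-shell type II background in three dimensions. Beyond covariantization, the background enters only through the mass function (3.8). The function $\mathcal M(\mathcal H)$ remains arbitrary, so this curved-space consistency condition does not select it.

In four dimensions, (5.9) is exactly $\kappa$-symmetric in every solution of pure $\mathcal N=2$ supergravity, including its black holes. Taking the internal phase space to be a sphere, with $\nu=h=0$, also gives a $\kappa$-symmetric action for a BPS particle of arbitrary classical superspin.

The results have three limitations.

- The matrix fields couple to the background only through $h$, $\nu$ and $J$. Higher multipole couplings, such as tidal or Myers terms, are not included. As in [7], the actions are candidates selected by symmetry and are not derived from string theory.
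- In (5.9) the frame is tied to the velocity, so the spin coupling contains higher derivatives of the coordinate functions. We have a closed first-order form only in $D=3$.
- The arguments do not cover $D=10$. There the fluxes are expected to deform the supersymmetry algebra of the matrix model itself [10].

## A Consequences of the Jacobi identities

**Three dimensions.** From (3.3) and (3.4),

$$-2[k,\bar\pi]=\{b,\bar b\}+\{q,\bar q\}=-4p.$$

The nilpotency of $b$ and $\bar q$ gives $[p+\Sigma,b]=0$ and $[p-\Sigma,\bar q]=0$. Therefore

$$\begin{aligned}-2[\pi,q]&=-[\{\bar q,q\},b]=-4[\Sigma,b],\\
-2[\pi,\bar b]&=-[\{\bar b,b\},\bar q]=-4[\bar q,\Sigma].\end{aligned}$$

Since $\bar\pi=-\frac12\{q,\bar b\}$, it follows that

$$[\pi,\bar\pi]=-\{\bar b,[\Sigma,b]\}-\{q,[\bar q,\Sigma]\}.\tag{A.1}$$

The explicit form of $\Sigma$ gives

$$\begin{aligned}[\Sigma,b]&=(s-\tfrac12c_0)b-cq-(D_bs)r-(D_bc_0)j-(D_b\bar c)k-(D_bc)\bar k\approx\Lambda,\\
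[\bar q,\Sigma]&=\tfrac12w\bar q+c\bar b+(D_{\bar q}s)r+(D_{\bar q}c_0)j+(D_{\bar q}\bar c)k+(D_{\bar q}c)\bar k\approx\bar\Gamma.\end{aligned}$$

Taking one more bracket before imposing the constraints,

$$\begin{aligned}\{\bar b,[\Sigma,b]\}&\approx-(2s-c_0)(p+\Sigma_0)-JD_{\bar b}D_bw-(D_{\bar b}c)\nu-(D_b\bar c)\bar\nu,\\
\{q,[\bar q,\Sigma]\}&\approx-w(p-\Sigma_0)+JD_qD_{\bar q}w+\tfrac12(D_{\bar q}w)\nu+\tfrac12(D_qw)\bar\nu.\end{aligned}$$

Inserting these in (A.1) gives $[\pi,\bar\pi]\approx F$, which completes (4.3).

**Four dimensions.** The Jacobi identity for three $\mathsf b$'s gives $[\mathsf b,\Sigma]=0$, that is, $\mathsf b(\xi)W=0$. The identity for $\mathsf a(\zeta),\mathsf b(\xi),\mathsf b(\xi')$ reads

$$[P(\zeta\bar\xi),\mathsf b(\xi')]-[P(\zeta\bar\xi'),\mathsf b(\xi)]=2\langle\xi,\xi'\rangle[\mathsf a(\zeta),\Sigma].$$

By (5.1) it is solved by $[P(\Pi),\mathsf b(\xi)]=[\mathsf a(\Pi\xi),\Sigma]$, which is (5.3).

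This solution is unique. In two-component notation, the difference $B$ of two solutions obeys

$$\varepsilon_{ij}B_{\alpha\dot\beta,\dot\gamma k}+\varepsilon_{ik}B_{\alpha\dot\gamma,\dot\beta j}=0,$$

and taking $j=i\ne k$ gives $B=0$.

The conjugate bracket $[P,\mathsf a]$ contains only $\mathsf b$ and $M^*$, so it does not contribute to (6.2).
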